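\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\scri}{{\mathscr I}}
\newcommand{\scal}{\mathrm{Scal}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark*}{Remark}

\begin{document}
\title{Conformal scattering for the cubic wave equation\\ from a single energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
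We give a short proof of Joudioux's theorem that the defocusing cubic wave equation on a spacetime of Chru\'sciel--Delay/Corvino--Schoen type has an invertible, locally Lipschitz conformal scattering operator. There are three steps. One energy inequality is proved on the whole future of a Cauchy hypersurface, in both time directions. The linear Cauchy and Goursat problems are then solved with the Green operators of the physical spacetime. Last, the inverse function theorem solves both nonlinear problems for data of any size. No decay of the nonlinearity is needed, and the scattering operator turns out to be real analytic.
\end{quote}

\section*{Introduction}

On a spacetime which is not stationary, scattering can be described by means of Penrose's conformal compactification. The scattering data of a wave are its traces on the null infinities $\scri^\pm$, and to recover the wave from one of them is to solve a Goursat problem. This point of view is due to Friedlander \cite{Fr}. Baez, Segal and Zhou \cite{BSZ} applied it to nonlinear waves on Minkowski space. Mason and Nicolas \cite{MN04} applied it to linear fields on the vacuum spacetimes of Chru\'sciel--Delay and Corvino--Schoen \cite{CD,CS}. On the same spacetimes, Joudioux \cite{J12} proved that the equation
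$$
\nabla_a\nabla^a\Phi+b\Phi^3=0
$$
has a scattering operator $S:H^1(\scri^-)\to H^1(\scri^+)$ which is invertible and locally Lipschitz.

We know of two proofs. In \cite{J12}, the future of a Cauchy hypersurface $\Sigma_0$ is cut into three regions, each with its own foliation and energy. Estimates are proved in each region, first for solutions and then for their differences. The leaves shrink at timelike infinity $i^+$, and the growth of the Sobolev constant is offset by a decay assumption on $b$. The Goursat problem is solved by H\"ormander's method \cite{Ho90} of lowering the propagation speed, followed by a weak limit and a gluing argument. The second proof \cite{J20} treats $b=1$ by embedding a neighborhood of $i^+$ in a compact cylinder. It builds on the estimates of \cite{J12} and keeps the change of speed, the weak limit and the gluing. Both proofs use the global existence theorem of Cagnac and Choquet-Bruhat \cite{CC}.

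The proof given here replaces all of this by three observations.
\begin{enumerate}
\item If the level sets of a time function are continued along $\scri^+$, they no longer shrink: each leaf is a graph over the whole of $\Sigma_0$. For a suitable time function, one energy, one Sobolev inequality and one use of Gronwall's lemma then serve from spacelike infinity $i^0$ to $i^+$.
\item Once a source term is allowed, the linear Goursat problem needs no construction. By the energy estimate, it is enough to solve it with zero data and a source compactly supported in the physical spacetime. The solution supported in the past of the source does this.
\item The nonlinear problem is a polynomial map between Banach spaces. By the same estimate it is injective and its range is closed. By the linear theory its range is open.
\end{enumerate}

Several ingredients come from earlier work. The use of the Morawetz vector field near $i^0$ is taken from \cite{MN09,J12}. The formula for the flux through a graph is H\"ormander's \cite{Ho90}. Showing that a linear trace operator has closed and dense range is the usual scheme of conformal scattering \cite{MN04}. Reducing a characteristic problem to an inhomogeneous Cauchy problem is a classical idea; see Rendall \cite{Re} and B\"ar and Tagne Wafo \cite{BW}. Mollifiers are used to handle a metric of limited regularity, as by Nicolas \cite{Ni}. The third step follows the pattern of Hadamard's global inversion theorem. We quote no result on characteristic problems or on nonlinear wave equations. Apart from Sobolev's inequality and basic functional analysis, the results we use are the textbook facts stated in section \ref{sec:tools}.

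The plan is the following:
\begin{itemize}
\item section 1 sets out the geometry, the time function and the function spaces;
\item section 2 proves the energy estimate;
\item section 3 solves the Cauchy and Goursat problems together;
\item section 4 deduces the scattering theorem;
\item the appendix proves an approximation lemma.
\end{itemize}

\tableofcontents

\section*{Conventions and notations}

The physical spacetime $(M,g)$ has signature $(+,-,-,-)$, and $(\hat M,\hat g=\Omega^2g)$ is its compactification. We write $\la\cdot,\cdot\ra$ for $\hat g$ and use it to identify vectors with covectors. The volume form $\mu$ and the divergence are those of $\hat g$. Functions are real valued. Since $g$ is a vacuum metric,
\begin{equation}\label{eq:conf}
P\phi:=\hat\square\phi+\tfrac16\scal_{\hat g}\,\phi=\Omega^{-3}\square_g(\Omega\phi),
\end{equation}
so the equation for $\phi=\Omega^{-1}\Phi$ is
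\begin{equation}\label{eq:main}
P\phi+b\phi^3=0.
\end{equation}
With $\hat T$ the timelike vector field of section \ref{sec:geom}, we assume that:
\begin{enumerate}
\item[(B1)] $b$ is continuous, bounded and nonnegative on $\hat M$;
\item[(B2)] $b$ is differentiable along $\hat T$, and $|\hat Tb|\leq cb$ for a constant $c$.
\end{enumerate}

\begin{remark*}
These assumptions are part of those of \cite{J12}, and they allow the case $b=1$ of \cite{J20}. In \cite{J12}, $b$ must also decay at $i^\pm$ and vanish on $\scri^\pm$. It matters that the last condition is dropped: together with (B2), it forces $b=0$, by Gronwall's lemma along the integral curves of $\hat T$.
\end{remark*}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the geometry and on $b$, and $A\approx B$ if also $B\lesssim A$. For a covector $\eta$, put
$$
Q_\eta(A,B)=\la\eta,A\ra\la\eta,B\ra-\tfrac12\la\eta,\eta\ra\la A,B\ra .
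$$
The \emph{dominant energy property} says that $Q_\eta(A,B)\ge0$ when $A$ and $B$ are future causal, and that it is positive definite in $\eta$ when they are future timelike.

\section{Geometric and functional setting}

\subsection{Geometric framework}\label{sec:geom}

The setting is that of \cite[section 1]{J12}. The spacetime $(M,g)$ is smooth, vacuum, asymptotically simple and globally hyperbolic, with a spacelike Cauchy hypersurface $\Sigma_0$. Its compactification is regular at $i^\pm$, and $g$ is a Schwarzschild metric near $i^0$. We spell this out for
$$
D=J^+(\Sigma_0)\cup\scri^+\cup\{i^+\},
$$
whose interior is denoted by $D^\circ$. The past of $\Sigma_0$ has the time-reversed description.

\begin{enumerate}
\item[(G1)] The metric $\hat g$ is $C^2$ up to the boundary of $D$, and $\scri^+$ is a $C^2$ null hypersurface. Near $i^+$, $D$ is the solid past cone of $i^+$ in a $C^2$ extension of $\hat g$. Thus $D$ is locally a Lipschitz domain, with past boundary $\Sigma_0$ and future boundary $\scri^+\cup\{i^+\}$.

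\item[(G2)] Let $R=1/r$, $r^*=r+2m\log(r-2m)$ and $u=t-r^*$ in the Schwarzschild region, and define $\rho=\rho(u)$ by $r^*(\rho)=-u$. For some $u_0<-1$, $D$ contains
$$
O=\{u\le u_0,\ 0\le R\le 1/\rho\}\times\mathbb{S}^2,
$$
on which $\Omega=R$ and
$$
\hat g=R^2(1-2mR)\,\ud u^2-2\,\ud u\,\ud R-\ud\omega^2 .
$$
In $O$, $\scri^+$ is $\{R=0\}$ and $\Sigma_0$ is $\{t=0\}=\{R=1/\rho\}$. For $u_1\le u_0$, the complement of $\{u<u_1\}$ in $D$ is compact.

\item[(G3)] $D$ carries a smooth time function $\hat t\ge0$ with zero set $\Sigma_0$ and future timelike gradient. It also carries a smooth future timelike vector field $\hat T$, which in $O$ is the Morawetz field
$$
\hat T=u^2\partial_u-2(1+uR)\partial_R .
$$
\end{enumerate}

Let $\pi=\mathcal{L}_{\hat T}\hat g$. In $O$, the covector $\ud u$ is future null, and direct computation gives
\begin{equation}\label{eq:schw}
\la\hat T,\hat T\ra=u^2\big((2+uR)^2-2mu^2R^3\big),\qquad \pi=4mR^2(3+uR)\,\ud u^2 .
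\end{equation}
Hence $\dv\hat T=0$ in $O$. Also $\scal_{\hat g}=12mR$ in $O$, so $\scal_{\hat g}$ is bounded on $D$.

\subsection{An adapted time function}

\begin{lemma}\label{lem:time}
There is a smooth bounded function $\tau\geq0$ on $D$, with zero set $\Sigma_0$ and future timelike gradient, such that, with $a=\la\ud\tau,\ud\tau\ra$,
\begin{gather}
|\tau-1|\lesssim a,\label{eq:t1}\\
1+|\dv\hat T|\lesssim\hat T\tau,\qquad\text{and}\quad |u|\lesssim \hat T\tau\ \text{ in }O,\label{eq:t2}\\
|\pi(\eta,\eta)|+|\la\eta,\eta\ra\dv\hat T|\lesssim Q_\eta(\hat T,\ud\tau)\quad\text{for all }\eta.\label{eq:t3}
\end{gather}
\end{lemma}

\begin{proof}
On a compact set, these inequalities hold for any function with future timelike gradient. So only the limit $u\to-\infty$ matters. In this limit $\rho/|u|\to1$, $\rho'=-(1-2m/\rho)\to-1$, and $-1-o(1)\le uR\le0$. In $O$, put
$$
\tau_0=(1+\rho)\Big(\frac1\rho-R\Big),\qquad q=\frac1{\rho^2}+R .
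$$
Then $\partial_u\tau_0=|\rho'|q$ and $\la\ud\tau_0,\ud u\ra=-\partial_R\tau_0=1+\rho$. Since $\rho R^2\le q$, we have, for $u$ below some $u_1\le u_0$,
\begin{align*}
\la\ud\tau_0,\ud\tau_0\ra&=(1+\rho)\big(2|\rho'|q-(1+\rho)R^2(1-2mR)\big)\ge\tfrac12(1+\rho)q\ge\tfrac12|\tau_0-1|,\\
\hat T\tau_0&=u^2|\rho'|q+2(1+uR)(1+\rho)=|u|\big(2+uR+o(1)\big)\ge\tfrac12|u|,
\end{align*}
and $\la\hat T,\hat T\ra\ge\frac12u^2$. This gives \eqref{eq:t1} and \eqref{eq:t2} for $\tau_0$. It also shows that $\ud\tau_0-\frac q4\ud u$ and $\hat T-\frac14\ud u$ are future causal. By the dominant energy property,
$$
Q_\eta(\hat T,\ud\tau_0)\ge\frac q{16}\,Q_\eta(\ud u,\ud u)=\frac q{16}\la\eta,\ud u\ra^2,
$$
and \eqref{eq:t3} follows from \eqref{eq:schw}.

It remains to extend $\tau_0$. Let $\chi(u)$ be smooth and nondecreasing, equal to $0$ for $u\le u_1-1$ and to $1$ for $u\geq u_1$, and extend it by $1$ outside $O$. Both $\tau_0$ and $\hat t$ vanish exactly on $\Sigma_0$, and to first order. So $\tau_0\le k\hat t$ on $\{u_1-1\le u\le u_1\}$ for some constant $k>0$. Take $\tau=(1-\chi)\tau_0+\chi k\hat t$. Its gradient
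$$
(1-\chi)\,\ud\tau_0+\chi k\,\ud\hat t+\chi'\,(k\hat t-\tau_0)\,\ud u
$$
is future timelike.
\end{proof}

The integral curves of $\hat T/(\hat T\tau)$ are parametrized by $\tau$, which is bounded. Along them, $\log|u|$ has bounded derivative in $O$, by \eqref{eq:t2}. Each curve therefore stays in a compact set, and runs from $\Sigma_0$ to the future boundary. Labelling it by its starting point $x$, we obtain coordinates in which
$$
D=\{(\tau,x):\ x\in\Sigma_0,\ 0\le\tau\le h(x)\},\qquad \hat T=(\hat T\tau)\,\partial_\tau .
$$
By (G1), $h$ is locally Lipschitz and $\ud\tau-\ud h$ is null almost everywhere. Since $\tau_0>1$ on $\scri^+$, we have $\inf h>0$. We put $\tau_{\max}=\sup h$.

The $3$-form $\hat T\lrcorner\,\mu$ has no $\ud\tau$ component, so it is a volume form $\nu_\tau$ in the variable $x$. A $1$-form $\xi$ on $\Sigma_0$, pulled back to $D$, annihilates $\hat T$. So $|\xi|_\tau^2=-\la\xi,\xi\ra$, evaluated at $(\tau,x)$, is positive definite.

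\begin{lemma}\label{lem:equiv}
Uniformly on $D$, $\nu_\tau\approx\nu_0$ and $|\xi|_\tau\approx|\xi|_0$.
\end{lemma}

\begin{proof}
We have
$$
\partial_\tau\nu_\tau=\frac{\dv\hat T}{\hat T\tau}\,\nu_\tau,\qquad
\partial_\tau|\xi|^2_\tau=\frac{\pi(\xi,\xi)}{\hat T\tau},\qquad
Q_\xi(\hat T,\ud\tau)=\tfrac12|\xi|_\tau^2\,\hat T\tau .
$$
By \eqref{eq:t2} and \eqref{eq:t3}, the logarithmic derivatives of $\nu_\tau$ and $|\xi|^2_\tau$ are bounded.
\end{proof}

\subsection{Function spaces}

A \emph{test function} is a function which is $C^2$ up to the boundary of $D$ and vanishes near $i^0$, that is, has compact support in $D$. It need not vanish on $\Sigma_0$, on $\scri^+$ or at $i^+$. Functions on $\scri^+$ are regarded as functions of $x$. We write $L^p=L^p(\Sigma_0,\nu_0)$ and
$$
\|v\|_{H^1}^2=\int\big(|\ud v|_0^2+v^2\big)\,\nu_0,\qquad
\|v\|_{H^1(\scri^+)}^2=\int\big(|\ud v|_h^2+v^2\big)\,\nu_h .
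$$
These two norms are equivalent by lemma \ref{lem:equiv}. To recognize the second, write $\hat T=l+n$ on $\scri^+$, with $l,n$ null and $n$ tangent to $\scri^+$. Let $\hat\nabla_{\mathbb{S}^2}$ be the gradient in the plane orthogonal to $l$ and $n$. Then
$$
\|v\|_{H^1(\scri^+)}^2=\int_{\scri^+}\Big(\frac{4(nv)^2}{\la\hat T,\hat T\ra}+|\hat\nabla_{\mathbb{S}^2}v|^2+v^2\Big)\,l\lrcorner\,\mu ,
$$
which is the norm of \cite{J12}, up to the factor $4$.

\begin{lemma}\label{lem:sob}
For Lipschitz $v$ with compact support, $\|v\|_{L^4}+\|v\|_{L^6}\lesssim\|v\|_{H^1}$.
\end{lemma}

\begin{proof}
By interpolation it is enough to treat $L^6$. On $\scri^+\cap O$ we have $\nu_h=2\,\ud u\,\ud\omega$ and $|\ud v|_h^2=u^2(\partial_uv)^2+|\hat\nabla_{\mathbb{S}^2}v|^2$, with $|u|\geq1$. On this part, sum Sobolev's inequality over the congruent pieces $[u_0-j-1,u_0-j]\times\mathbb{S}^2$, $j\geq0$, and use lemma \ref{lem:equiv}. The remaining $x$ form a relatively compact subset of $\Sigma_0$, where the local Sobolev inequality applies.
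\end{proof}

For $s\ge0$, let $\Sigma_s$ be the graph of $h_s=\min(s,h)$. It is the level set $\{\tau=s\}$ continued along $\scri^+$, and it is the whole future boundary when $s\ge\tau_{\max}$. For a function $f$ on $D$, we distinguish:
\begin{itemize}
\item $f_s(x)=f(h_s(x),x)$, the trace of $f$ on $\Sigma_s$;
\item $f(s)$, which equals $f_s$ on $\{h>s\}$ and $0$ elsewhere.
\end{itemize}
The energy of a test function is
$$
E_\phi(s)=\|\phi_s\|^2_{H^1}+\|(a^{1/2}\partial_\tau\phi)(s)\|^2_{L^2},\qquad\text{and we put}\quad[\phi]=\sup_{s\geq 0}E_\phi(s)^{1/2}.
$$
By dominated convergence, $E_\phi$ is right-continuous.

\begin{definition}
Let $\gamma_0\phi$ be the Cauchy data of a test function $\phi$ on $\Sigma_0$, and $\gamma_+\phi$ its trace on $\scri^+$.
\begin{itemize}
\item $\HH_0$ is the completion of the space of all $\gamma_0\phi$ in the norm $E_\phi(0)^{1/2}$.
\item $\HH_+=H^1(\scri^+)$ is the completion of the space of all $\gamma_+\phi$ in the norm $\|\gamma_+\phi\|_{H^1(\scri^+)}\approx E_\phi(\tau_{\max})^{1/2}$.
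\item $Y$ is the Banach space of measurable functions $f$ on $D$ with
$$
\|f\|_Y=\int_0^{\tau_{\max}}\|(a^{-1/2}f)(s)\|_{L^2}\,\ud s<\infty .
$$
\item $W$ is the completion of the test functions in the norm $\|\phi\|_W=[\phi]+\|P\phi\|_Y$.
\end{itemize}
\end{definition}

By lemma \ref{lem:flux} below, $\HH_0$ is the space written $H^1_0(\Sigma_0)\times L^2(\Sigma_0)$ in \cite{J12}, normed by the energy flux. The space $C_0^\infty(D^\circ)$ is dense in $Y$. The maps $P$, $\gamma_0$, $\gamma_+$ extend continuously from $W$ to $Y$, $\HH_0$, $\HH_+$, and the last two have dense range by definition.

The elements of $W$ are functions. Indeed, a Cauchy sequence $(\phi^j)$ converges in $H^1$ on compact subsets of $D$. If the limit is zero, then the limit of $P\phi^j$ in $Y$ is zero as a distribution. Moreover, the uniform limit of $E_{\phi^j}$ is right-continuous and vanishes almost everywhere, hence everywhere. So $\|\phi^j\|_W\to0$.

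A \emph{potential} is a measurable function $V$ on $D$ for which $\kappa(V)=\operatorname{ess\,sup}_s\|V(s)\|_{L^3}$ is finite. By \eqref{eq:t1}, H\"older's inequality and lemma \ref{lem:sob}, for almost every $s$,
\begin{equation}\label{eq:pot}
\|(a^{-1/2}V\phi)(s)\|_{L^2}\lesssim\kappa(V)\,|s-1|^{-1/2}E_\phi(s)^{1/2}.
\end{equation}
The factor $|s-1|^{-1/2}$ is integrable on $[0,\tau_{\max}]$. Using lemma \ref{lem:sob} once more, we get
\begin{equation}\label{eq:prod}
\|V\phi\|_Y\lesssim\kappa(V)\,[\phi],\qquad\kappa(b\phi\psi)\lesssim[\phi][\psi]\qquad(\phi,\psi\in W).
\end{equation}
In particular, $\phi\mapsto b\phi^3$ is a continuous cubic map from $W$ to $Y$.

\subsection{Analytical requirements}\label{sec:tools}

We use the following standard facts. The first two concern only the smooth globally hyperbolic manifold $(M,g)$.
\begin{enumerate}
\item[(F1)] There is a smooth function $\mathbf{t}$ from $M$ onto $\R$ with future timelike gradient, whose level sets are Cauchy hypersurfaces \cite{BS}. If $K$ is compact and $\Sigma$ is a spacelike Cauchy hypersurface, then $J^\pm(K)\cap J^\mp(\Sigma)$ is compact \cite[appendix A.5]{BGP}.
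\item[(F2)] For $f\in C_0^\infty(M)$, the equation $\square_g\Phi=f$ has a smooth solution supported in $J^+(\supp f)$, and one supported in $J^-(\supp f)$ \cite[section 3.4]{BGP}.
\item[(F3)] (Friedrichs' lemma \cite[lemma 17.1.5]{Ho3}.) Let $j\in C_0^\infty(\R^4)$ and $j_\epsilon=\epsilon^{-4}j(\cdot/\epsilon)$. If $\alpha$ is Lipschitz and $v\in L^2(\R^4)$, then $\alpha\,\partial_k(j_\epsilon*v)-j_\epsilon*(\alpha\,\partial_kv)\to0$ in $L^2(\R^4)$ as $\epsilon\to0$.
\end{enumerate}
The last fact is needed only because $\hat g$ is not assumed smooth at infinity.

\section{A priori estimate}

Let $\beta$ be either $0$ or $b$. To a test function $\phi$ we attach the current
$$
J=(\hat T\phi)\,\ud\phi+\big(G-\tfrac12\la\ud\phi,\ud\phi\ra\big)\hat T,\qquad G=\tfrac12\phi^2+\tfrac14\beta\phi^4 .
$$
Thus $J\tau=Q_{\ud\phi}(\hat T,\ud\tau)+G\,\hat T\tau\geq0$, and
\begin{equation}\label{eq:div}
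\dv J=(\hat\square\phi+\phi+\beta\phi^3)\,\hat T\phi+\mathcal{R},
\end{equation}
where
$$
\mathcal{R}=\tfrac12\pi(\ud\phi,\ud\phi)+\big(G-\tfrac12\la\ud\phi,\ud\phi\ra\big)\dv\hat T+\tfrac14(\hat T\beta)\phi^4 .
$$
By \eqref{eq:t2}, \eqref{eq:t3} and (B2), there is a constant $\lambda$ such that, on all of $D$,
\begin{equation}\label{eq:error}
|\mathcal{R}|\le\lambda\,J\tau .
\end{equation}

\begin{lemma}\label{lem:flux}
The future-directed flux density of $J$ through $\Sigma_s$ is
$$
\Big(\tfrac12\big(a(\partial_\tau\phi)^2\big)(s)+\tfrac12|\ud\phi_s|^2_{h_s}+G_s\Big)\,\nu_{h_s}.
$$
\end{lemma}

\begin{proof}
The conormal $N=\ud\tau-\ud h_s$ satisfies $N(\partial_\tau)=1$, so the density is
$$
\la J,N\ra\,\partial_\tau\lrcorner\,\mu=\big(Q_{\ud\phi}(\partial_\tau,N)+G\big)\,\nu_{h_s}.
$$
On $\Sigma_s$ we have $\ud\phi=\xi+pN$, with $\xi=\ud\phi_s$ and $p=\partial_\tau\phi$. Hence
$$
Q_{\ud\phi}(\partial_\tau,N)=p\la\xi+pN,N\ra-\tfrac12\la\xi+pN,\xi+pN\ra=\tfrac12p^2\la N,N\ra+\tfrac12|\xi|^2_{h_s}.
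$$
Finally, $\la N,N\ra=a$ on $\{h>s\}$. Almost everywhere else, $\ud h_s=\ud h$ and $N$ is null.
\end{proof}

\begin{proposition}\label{prop:est}
Let $\beta\in\{0,b\}$, let $V$ be a potential with $\kappa(V)\le\kappa$, and let $s_0\in[0,\tau_{\max}]$. Then, for all $\phi\in W$,
$$
[\phi]^2\le C(\kappa)\Big(E_\phi(s_0)+\|\beta\|_\infty E_\phi(s_0)^2+\|P\phi+V\phi+\beta\phi^3\|_Y^2\Big),
$$
where $C(\kappa)$ depends only on $\kappa$, $b$ and the geometry.
\end{proposition}

\begin{proof}
By \eqref{eq:prod}, both sides are continuous on $W$, so we may take $\phi$ to be a test function. Put
$$
f=P\phi+V\phi+\beta\phi^3,\qquad F(s)=E_\phi(s)+\int(\beta\phi^4)_s\,\nu_0 .
$$
Since $\tau$ is bounded, lemmas \ref{lem:equiv} and \ref{lem:flux} show that the flux of $e^{\pm\lambda\tau}J$ through $\Sigma_s$ is $\approx F(s)$.

Let $s\in[0,\tau_{\max}]$, and let $I$ be the interval with endpoints $s_0$ and $s$. Apply the divergence theorem on $\{\tau\in I\}$, which is the region between $\Sigma_{s_0}$ and $\Sigma_s$. Use the vector field $e^{-\lambda\tau}J$ if $s\ge s_0$, and $e^{\lambda\tau}J$ if $s\le s_0$. (For the term $\beta\phi^4\hat T$, this is an integration along the curves of $\hat T$, so only $\hat T\beta$ is needed.) In both cases, by \eqref{eq:error}, the bulk term $\mathcal{R}\mp\lambda J\tau$ has the favorable sign. Since $(\hat T\phi)\,\mu=\partial_\tau\phi\;\ud\tau\wedge\nu_\tau$, we obtain
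$$
F(s)\lesssim F(s_0)+\int_{\{\tau\in I\}}\big|f+(1-\tfrac16\scal_{\hat g}-V)\phi\big|\,|\partial_\tau\phi|\;\ud\tau\,\nu_0 .
$$
Multiply the first factor by $a^{-1/2}$ and the second by $a^{1/2}$, and use the Cauchy--Schwarz inequality in $x$. By \eqref{eq:t1} and \eqref{eq:pot},
$$
F(s)\lesssim F(s_0)+\|f\|_Y[\phi]+(1+\kappa)\int_I|\sigma-1|^{-1/2}F(\sigma)\,\ud\sigma .
$$
Gronwall's lemma gives $[\phi]^2\le C(\kappa)\big(F(s_0)+\|f\|_Y[\phi]\big)$. Absorb $[\phi]$ on the left, and bound the quartic part of $F(s_0)$ by lemma \ref{lem:sob}.
\end{proof}

A first consequence is that $W$ contains the usual weak solutions.

\begin{lemma}\label{lem:weak}
Suppose that $\phi\in H^1(D^\circ)$ vanishes near $i^0$ and that $P\phi\in L^2(D^\circ)$. Then $\phi\in W$, and $\gamma_0\phi$, $\gamma_+\phi$ are its traces in the usual weak sense.
\end{lemma}

The proof is a mollification, given in the appendix.

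\section{Cauchy and Goursat problems}

In this section, $(\gamma,\HH)$ stands for either $(\gamma_0,\HH_0)$ or $(\gamma_+,\HH_+)$. Proposition \ref{prop:est} is used with $s_0=0$ in the first case and $s_0=\tau_{\max}$ in the second.

\subsection{The linear problems}

\begin{proposition}\label{prop:lin}
For every potential $V$, the map $L_V\phi=(P\phi+V\phi,\gamma\phi)$ is an isomorphism from $W$ onto $Y\times\HH$. The norm of its inverse is bounded uniformly for $\kappa(V)$ bounded.
\end{proposition}

\begin{proof}
Proposition \ref{prop:est} with $\beta=0$, together with \eqref{eq:prod}, gives
\begin{equation}\label{eq:below}
\|\phi\|_W\le C'(\kappa)\,\|L_V\phi\|\qquad\text{whenever }\kappa(V)\le\kappa .
\end{equation}
So only surjectivity is in question. By the method of continuity, applied to $L_{\theta V}$ with $0\le\theta\le1$, we may assume that $V=0$.

The range of $L_0$ is closed, by \eqref{eq:below}. It is enough to show that it contains $(f,0)$ for every $f\in\Omega^{-3}C_0^\infty(D^\circ)$. Indeed, it then contains $Y\times\{0\}$ by density. Hence it contains every $(0,\gamma\phi)=L_0\phi-(P\phi,0)$, and these are dense in $\{0\}\times\HH$.

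Fix such an $f$. By (F2) and \eqref{eq:conf}, the equation $P\phi=f$ has solutions $\phi^\pm\in C^2(M)$ supported in $J^\pm(\supp f)$.

\emph{The Goursat problem.} By (F1), $J^-(\supp f)\cap J^+(\Sigma_0)$ is compact in $M$. So $\phi^-$ is a test function which vanishes near the future boundary, and $L_0\phi^-=(f,0)$.

\emph{The Cauchy problem.} The functions $\tau$ and $u$ do not decrease along future causal curves. So $\phi^+$ vanishes near $\Sigma_0$ and outside a compact set $K\subset D$. By lemma \ref{lem:weak}, it remains to check that $\phi^+\in H^1(D^\circ)$. Let $J$ be the current of $\phi^+$, with $\beta=0$. On $K$, $J\tau$ is uniformly positive definite in $(\phi^+,\ud\phi^+)$. By \eqref{eq:div}, for $\Lambda$ large enough,
$$
\dv(e^{-\Lambda\tau}J)\le f^2-e^{-\Lambda\tau}J\tau .
$$
Integrate over $\{\mathbf{t}\le k\}$. By (F1), $\phi^+$ has compact support in this set. The flux through $\{\mathbf{t}=k\}$ is nonnegative, by the dominant energy property. Letting $k\to\infty$, we find $\int_De^{-\Lambda\tau}J\tau\,\mu\le\int_Df^2\mu$, as required.
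\end{proof}

\subsection{The nonlinear problems}

\begin{theorem}\label{thm:wp}
The map
$$
\NN:W\to Y\times\HH,\qquad\NN(\phi)=(P\phi+b\phi^3,\gamma\phi),
$$
is a bijection. Its inverse is real analytic, and Lipschitz on bounded sets. In particular, equation \eqref{eq:main} has exactly one solution in $W$ with given Cauchy data in $\HH_0$, and exactly one with given trace in $H^1(\scri^+)$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:est} with $\beta=b$ and $V=0$ bounds $[\phi]$ in terms of $\|\NN(\phi)\|$. Next,
$$
\NN(\phi)-\NN(\psi)=L_V(\phi-\psi),\qquad V=b(\phi^2+\phi\psi+\psi^2),
$$
and $\kappa(V)\lesssim[\phi]^2+[\psi]^2$ by \eqref{eq:prod}. So \eqref{eq:below} gives, for every $B>0$,
$$
\|\phi-\psi\|_W\le C_B\,\|\NN(\phi)-\NN(\psi)\|\qquad\text{if }\|\NN(\phi)\|,\|\NN(\psi)\|\le B .
$$
Therefore $\NN$ is injective, its range is closed, and its inverse is Lipschitz on bounded sets.

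On the other hand, $\NN$ is a continuous polynomial map. Its differential at $\phi$ is $L_{3b\phi^2}$, which is an isomorphism by proposition \ref{prop:lin}. By the inverse function theorem, the range of $\NN$ is open and the inverse is real analytic. Since $Y\times\HH$ is connected, $\NN$ is onto.
\end{proof}

\section{The scattering operator}

\subsection{Trace operators}

Write $\NN_0$ and $\NN_+$ for the two maps of theorem \ref{thm:wp}, and define
$$
T_0^+=\gamma_+\circ\NN_0^{-1}(0,\cdot):\HH_0\to H^1(\scri^+),\qquad
T_+^0=\gamma_0\circ\NN_+^{-1}(0,\cdot):H^1(\scri^+)\to\HH_0 .
$$

\begin{proposition}\label{prop:trace}
The operators $T_0^+$ and $T_+^0$ are inverse to each other, real analytic, and Lipschitz on bounded sets.
\end{proposition}

\begin{proof}
By theorem \ref{thm:wp}, the bounded linear maps $\gamma_0$ and $\gamma_+$ restrict to bijections from the set of solutions of \eqref{eq:main} in $W$ onto $\HH_0$ and $H^1(\scri^+)$. Their inverses $\NN_0^{-1}(0,\cdot)$ and $\NN_+^{-1}(0,\cdot)$ have the stated regularity.
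\end{proof}

\begin{remark}
These are the operators of \cite{J12}. There, $T_0^+$ is first defined for smooth compactly supported data, as the trace of the finite energy solution, and is then extended by continuity. That solution vanishes near $i^0$ and lies in $H^1(D^\circ)\cap L^6(D^\circ)$. By lemma \ref{lem:weak} it belongs to $W$, so it is the solution given by theorem \ref{thm:wp}.
\end{remark}

The same construction applies to the past of $\Sigma_0$. There, $\hat T$ is replaced, also in (B2), by a future timelike field $\hat T^-$. Near $i^0$, $\hat T^-$ is minus the image of $\hat T^+=\hat T$ under $t\mapsto-t$. The two fields need not agree on $\Sigma_0$, so one point has to be checked.

\begin{lemma}\label{lem:same}
The past and future constructions give the same space $\HH_0$, with equivalent norms.
\end{lemma}

\begin{proof}
On $\Sigma_0$, near $i^0$, write $\hat T^\pm=A\partial_t\pm B\partial_{r^*}$. Then $A-B=\hat Tu=u^2$ and
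$$
B=\hat Tr^*=\frac{2r^2(1+uR)}{1-2mR}.
$$
Since $uR\to-1$ along $\Sigma_0$, we have $B=o(A)$. So, for $C$ large, both vectors $C\hat T^\pm-\hat T^\mp$ are future timelike on all of $\Sigma_0$. By the dominant energy property, the two currents with $\beta=0$ have comparable fluxes through $\Sigma_0$. By lemma \ref{lem:flux}, these fluxes are half the squares of the two norms.
\end{proof}

We thus obtain mutually inverse operators $T_0^-:\HH_0\to H^1(\scri^-)$ and $T_-^0:H^1(\scri^-)\to\HH_0$, with the same regularity as in proposition \ref{prop:trace}.

\subsection{Conformal scattering operator}

\begin{theorem}[Scattering operator]
Let $(M,g)$ be a spacetime of Chru\'sciel--Delay/Corvino--Schoen type, as in section \ref{sec:geom}, and let $b$ satisfy (B1) and (B2). Then the conformal scattering operator
$$
S=T_0^+\circ T_-^0:H^1(\scri^-)\longrightarrow H^1(\scri^+)
$$
is invertible, with inverse $T_0^-\circ T_+^0$. Both $S$ and $S^{-1}$ are Lipschitz on bounded sets and real analytic.
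\end{theorem}

\begin{proof}
Combine proposition \ref{prop:trace}, its time-reversed version and lemma \ref{lem:same}.
\end{proof}

\section*{Concluding remarks}

The proof shows where each hypothesis is used.
\begin{itemize}
\item The sign of $b$ and assumption (B2) serve only for the case $\beta=b$ of proposition \ref{prop:est}, that is, for the a priori bound at the start of the proof of theorem \ref{thm:wp}.
\item The Schwarzschild form of the metric serves only for the bound on $\scal_{\hat g}$, for lemmas \ref{lem:time}, \ref{lem:sob} and \ref{lem:same}, and to keep the future of a compact set away from $i^0$. These are the points that would have to be redone for a Kerr end, which is not treated here.
\end{itemize}

\appendix

\section{Appendix: proof of lemma \ref{lem:weak}}

Let $K\subset D$ be compact, and let $\psi$ be a test function supported in $K$. Apply proposition \ref{prop:est} with $\beta=V=0$, and average over $s_0\in[0,\inf h)$. Since $a$ is bounded above and below on $K$, this gives
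$$
\|\psi\|_W\le C_K\big(\|\psi\|_{H^1(D^\circ)}+\|P\psi\|_{L^2(D^\circ)}\big).
$$
It is therefore enough to approximate $\phi$, in the norm on the right, by test functions supported in a fixed compact set. The weak traces are continuous for that norm, the normal derivative on $\Sigma_0$ being defined by Green's formula. So the statement on traces will follow as well.

The commutator of $P$ with a cutoff function has order one. By a partition of unity, we may thus assume that $\phi$ is supported in a small chart, in which $D$ is one side of a Lipschitz graph. Choose $j\in C_0^\infty(\R^4)$ with integral $1$, supported in an open cone for which $y-\epsilon\supp j\subset D^\circ$ whenever $y\in D$ and $\epsilon>0$.

Extend $\phi$ by zero, and let $v_l$ be the extension by zero of $\partial_l\phi|_{D^\circ}$. Then $\phi^\epsilon=j_\epsilon*\phi$ restricts to a test function. On $D$, the convolution involves only points of $D^\circ$, so $\partial_l\phi^\epsilon=j_\epsilon*v_l$ there. Hence $\phi^\epsilon\to\phi$ in $H^1(D^\circ)$, which takes care of the lower order terms of $P$.

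The principal part $w=\hat g^{kl}\partial_k\partial_l\phi$ belongs to $L^2(D^\circ)$; extend it by zero too. On $D$,
$$
\hat g^{kl}\partial_k\partial_l\phi^\epsilon-j_\epsilon*w=\hat g^{kl}\partial_k(j_\epsilon*v_l)-j_\epsilon*(\hat g^{kl}\partial_kv_l),
$$
where the $\hat g^{kl}$ are extended as Lipschitz functions. The right-hand side tends to $0$ in $L^2$ by (F3), and $j_\epsilon*w\to w$ in $L^2$. So $P\phi^\epsilon\to P\phi$ in $L^2(D^\circ)$.\qed

\end{document}
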